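\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact recurrence time statistics in an earthquake model with moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrence time distribution of the globally driven earthquake model with moving boundary has so far been known only from simulations. Here it is derived for random initial forces and transfer fractions $0<\alpha<1/20$. With probability tending to one, no avalanche ever reaches the boundary. The rate of earthquakes grows as $L^2$, the rescaled recurrence times have a limit law, and this law is exactly exponential over short parts of the seismic cycle. Over a whole cycle the scaling function is finite at the origin, which excludes the power law factor seen in real catalogs. The exponential law is also proved for the critical, conservative model with the Abelian relaxation rule and a fixed boundary. The conservative model in which relaxing sites are reset to zero remains open.
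\end{abstract}

\maketitle

How long one waits between two earthquakes is a basic question in the assessment of seismic hazard. Earthquake sizes follow the Gutenberg-Richter (GR) law \cite{GR}, and the waiting times show scaling laws of their own \cite{BCDS,Corral}. Spring-block automata were proposed to explain such laws through Self-Organized Criticality (SOC) \cite{BT,OFC}. These automata are deterministic, and their waiting times are still studied almost entirely by simulation \cite{Wait,Duplat}.

In this paper we prove limit laws for the recurrence times of two such models. The first is the moving boundary model of Manna and Bhattacharya (MB) \cite{MB}, in a range of its non-conservative regime. The second is conservative and critical.

Let $\tau$ be the time between successive earthquakes of size at least $s_c$ in a region of linear size $L$. In the scaling of Bak, Christensen, Danon and Scanlon (BCDS) \cite{BCDS} the unit of time is
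\begin{equation}
\langle\tau\rangle\propto s_c^{\,b}/L^{d_f},
\label{bcds}
\end{equation}
where $b$ is the GR exponent. Corral \cite{Corral} uses the rate $R=1/\langle\tau\rangle$ and writes
\begin{equation}
{\rm Prob}(\tau)=R\,{\cal G}(R\tau),\quad {\cal G}(v)\propto v^{-a_1}e^{-a_2v^{a_3}},
\label{corral}
\end{equation}
with $a_1\approx0.33$ for real data.

In the model of Olami, Feder and Christensen (OFC) \cite{OFC} each site $x$ of a square lattice carries a force $f_x$ that grows at unit rate. A site with $f_x\ge1$ relaxes:
\begin{equation}
f_y\to f_y+\alpha f_x\ \ \hbox{for each neighbor }y,\qquad f_x\to0 .
\label{rule}
\end{equation}
All relaxations at one instant form an avalanche. MB put the model on an $L\times L$ torus. For each avalanche, the row and the column at distance $L/2$ from its origin receive no force. For $\alpha=1/4$ they found numerically both scalings, with $d_f\approx1.67$ and a nearly exponential ${\cal G}$. For $\alpha<1/4$ they found periodic motion, with fewer than $L^2$ avalanches per period.

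Periodic states had been seen earlier on the torus without boundary \cite{SGJ,Grass,MT}. Their period is
\[
P=1-4\alpha .
\]
Herz and Hopfield \cite{HH} proved convergence to periodic motion for related models in which the transferred force is fixed. Exponential waiting times have been argued for randomly driven avalanche models \cite{Boff,Wheat} and from a hypothesis of universality \cite{Molchan}. Wheatland \cite{Wheat} showed that a Poisson process with a varying rate gives a mixture of exponentials. We know of no derivation of the recurrence time distribution (RTD) from the rule (\ref{rule}) on the lattice.

We take $L$ even and $f_x(0)=1-U_x$, with $U_x$ independent and uniform in $(0,1)$. The rule (\ref{rule}) is ambiguous when two neighbors are unstable together \cite{MT}. We therefore update the even and odd sublattices in alternate steps, starting with the even one. For an avalanche with one origin this is the usual parallel update. If there are several origins, any one of them may fix the boundary. Distances are taken in the maximum norm. The positive constants $C,c$ do not depend on $L$ and may change from line to line.

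Our results for $0<\alpha<1/20$ are the following.

(i) With probability $1-O(L^{-2})$, no avalanche at any time has diameter above $C(\ln L)^2$, so the boundary never acts. The $n$-th relaxation of $x$ then occurs at a time $T_x^n$ with
\begin{equation}
|T_x^n-(n-1)P-\theta_x|\le C5^{-n}
\label{freeze}
\end{equation}
for some phase $\theta_x$.

The stationary catalog thus consists of the phases $\theta_x$ on a circle of length $P$. We record it with time resolution $\delta=L^{-3}$, far below the mean spacing. That is, consecutive phases at most $\delta$ apart belong to one event. Its size is its number of sites, and its date is any one of its phases. Keep the events of size at least $s_c$, and let $N(z,J)$ count the recurrence times that start in an arc $J$ and exceed $z/L^2$.

(ii) For each $s_c\ge1$ there is a square integrable function $\rho=\rho_{s_c}\ge0$ on the circle such that, for all $J$ and $z\ge0$,
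\begin{equation}
\frac{N(z,J)}{L^2}\to\int_J\rho(\phi)\,e^{-z\rho(\phi)}\,d\phi
\label{main}
\end{equation}
in probability as $L\to\infty$.

(iii) The number of events per site and period, $\kappa(s_c)=\int\rho_{s_c}$, satisfies $\kappa(1)<1$ and
\begin{equation}
0<\kappa(s_c)\le C\exp(-c\,s_c^{1/4}).
\label{tail}
\end{equation}

(iv) $\int|\rho_1-1|\le C_0\alpha$, with an absolute constant $C_0$.

These statements decide both scalings in this range of $\alpha$. The rate is $R\simeq\kappa L^2/P$, so $d_f=2$ exactly. By Eqn. (\ref{tail}) no exponent $b$ fits Eqn. (\ref{bcds}). With $w=P\rho/\kappa$, Eqn. (\ref{main}) says that the RTD converges weakly to Corral's form with
\begin{equation}
{\cal G}(v)=\frac1P\int_0^Pw(\phi)^2e^{-vw(\phi)}\,d\phi .
\label{G}
\end{equation}
Since $w$ is square integrable, ${\cal G}(0)$ is finite and a factor $v^{-a_1}$ with $a_1>0$ is impossible. Next let $J$ shrink to a Lebesgue point of $\rho$ with $\rho>0$, and use the rate measured in $J$. The scaling function then becomes exactly $e^{-v}$, for every $s_c$ and $\alpha$. Finally, $we^{-vw}$ is 1-Lipschitz in $w\ge0$. So for $s_c=1$, (iv) shows that the cumulative RTD of the whole cycle is within $O(\alpha)$ of the exponential one, uniformly in $v$.

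First we confine the relaxation times to narrow windows. Until further notice we work on the torus without boundary. Call the force of a relaxing site its load. Between two updates of its sublattice, a site receives force from each neighbor at most once. By induction all loads are at most $1/P$, because $1+4\alpha/P=1/P$. Avalanches are finite, since each relaxation lowers the total force by at least $P$.

Clearly $T_x^1\le U_x<1$. Consider a time $t\ge1$, after any avalanche at $t$ has ended, and the site whose latest relaxation is the oldest. All four of its neighbors have relaxed since then, so its force is at least its age plus $4\alpha$. As this force is below 1, all ages are below $P$. Hence
\begin{equation}
T_x^{n+1}\le\max(T_x^n+P,\,1).
\label{age}
\end{equation}
By induction, $T_x^n-(n-1)P\le\max(U_x,4\alpha)\le PU_x+4\alpha$.

For a lower bound let $u_x$ be the sum of the loads that $x$ has released so far. Then
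\[
0\le f_x=1-U_x+t+\alpha\sum_{y\sim x}u_y-u_x .
\]
At a site where $u$ is largest this gives $\max u\le(1+t)/P$. Just before the $n$-th relaxation of $x$ we have $f_x\ge1$ and $u_x\ge n-1$, so $U_x+n-1\le(t+4\alpha)/P$. Together the two bounds read
\begin{equation}
|T_x^n-(n-1+U_x)P|\le4\alpha .
\label{window}
\end{equation}
Thus $x$ relaxes only when $t$ modulo $P$ lies in its window, the arc of length $8\alpha$ centered at $PU_x$.

Next we prove Eqn. (\ref{freeze}). Call the stretch between consecutive relaxations of a site a cycle, and consider cycles that start at time 1 or later. By Eqn. (\ref{age}) their durations satisfy $I\le P$. The load at the end of a cycle equals $I$ plus $\alpha$ times the loads released by the neighbors during it.

No neighbor relaxes twice in such a cycle. Otherwise a cycle of some site $y$ lies strictly inside a cycle of one of its neighbors, and we may choose an innermost cycle of this kind. During it one neighbor of $y$ does not relax, and the others relax at most once. Its final load is then at most $P+3\alpha/P$, which is below 1 since $P>3/4$. This is a contradiction.

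Let $e^*(t)\le1/4$ be the supremum of the excess of loads over 1 from time $t$ on. A cycle that starts at or after $t\ge1$ and ends with load $1+e$ therefore obeys
\[
e+(P-I)\le4\alpha\,e^*(t).
\]
Both terms on the left are non-negative. By Eqn. (\ref{age}), every relaxation at or after $t+P$ ends such a cycle, so $e^*(t+P)\le4\alpha e^*(t)$. Since $4\alpha<1/5$, the $n$-th cycle has $|P-I|\le C5^{-n}$. Summation gives Eqn. (\ref{freeze}).

We now show that the phases depend locally on the initial forces. Since $\alpha<1/20$, there is an integer $m$ with $8\alpha/P+1/m<1/2$. Cut time into slabs of length $P/m$, and call a site open in a slab if its window meets that slab modulo $P$. This defines only $m$ different configurations. Each is independent site percolation with density below $1/2$. The site threshold of the square lattice is at least $1/2$, and below it an open path from a given site reaches distance $n$ with probability at most $Ce^{-cn}$ \cite{Perc}.

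Put $r_n=m(n+1)(n+2)$ and $\ell_n=2r_n+2$. Call $x$ $n$-good if none of the $m$ configurations has an open path of diameter $n$ within distance $r_n$ of $x$. This fails with probability at most $Ce^{-cn}$.

Compare two tori whose initial forces agree within distance $r_n$ of an $n$-good site $x$. In a slab only open sites relax, so each open cluster evolves on its own. A closed site feels only the clusters adjacent to it. The radius of the box on which the two systems agree thus shrinks by at most $n+2$ per slab. Since $T_x^n\le(n+1)P$, the first $n$ relaxations of $x$ coincide.

Cut out a square of side $\ell_n$ around $x$ and close it into a small torus. Let $\tilde T_x^i$, $i\le n$, be the relaxation times there, and set $\vartheta_x^n=\tilde T_x^n-(n-1)P$. The comparison and Eqn. (\ref{freeze}) give, for $L\ge\ell_n$,
\begin{equation}
{\rm Prob}\big(|\theta_x-\vartheta_x^n|>Ce^{-cn}\big)\le Ce^{-cn}.
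\label{local}
\end{equation}
The variables $\vartheta_x^n$ also make sense for forces given on the infinite lattice. The same comparison applies to $\vartheta_x^n$ and $\vartheta_x^{n+1}$. They therefore converge almost surely to a phase $\Theta_x$, which also obeys Eqn. (\ref{local}).

These phases have densities. Adding $h$ to all $\ell_n^2$ variables $U_y$ of a small torus delays its whole history by $h$. Under this shift a fraction at most $\ell_n^2|h|$ of the unit cube leaves the cube. So the law of $\vartheta_x^n$ changes by at most $2\ell_n^2|h|$ in total variation norm when it is translated by $h$. It therefore has a density $g_n$ whose variation and maximum are at most $Cn^4$. The same holds for each $\tilde T_x^i$.

To pass to the limit we use a smoothing argument of the type in \cite{FP}. Average $g_n$ and $g_{n+1}$ over intervals of length $\epsilon\le1$. Each changes by at most $Cn^4\epsilon$ in $L^1$, and by Eqn. (\ref{local}) the two averages differ by at most $Ce^{-cn}/\epsilon$. With $\epsilon=e^{-cn/2}$ we see that $\|g_n-g_{n+1}\|_1$ is exponentially small. So is $\|g_n-g_{n+1}\|_2$, by the bound on the maxima. Hence $\Theta_x$ has a square integrable density.

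From now on phases are taken modulo $P$, and $d$ is the distance on the circle. If $|x-y|\ge\ell_n$, then $\vartheta_x^n$ and $\vartheta_y^n$ are independent. Hence
\begin{equation}
{\rm Prob}\big(d(\theta_x,\theta_y)\le\epsilon\big)\le Cn^4\epsilon+Ce^{-cn},
\label{pair}
\end{equation}
and likewise for $\Theta$. For $|x-y|=D$ we may take $n$ of order $\sqrt D$, and the bound becomes $CD^2\epsilon+Ce^{-c\sqrt D}$.

The class of $x$ is the set of sites with $\Theta_y=\Theta_x$. Taking $\epsilon=0$ and summing over $y$, we find that it reaches distance $D$ with probability at most $Ce^{-c\sqrt D}$. Call $x$ a head if its class has at least $s_c$ sites and $x$ is lexicographically first among them. We define $\rho$ by
\begin{equation}
\int_A\rho={\rm Prob}(x\hbox{ is a head and }\Theta_x\in A),
\label{rho}
\end{equation}
averaged over the two sublattices. It is square integrable, being dominated by the density of the phase. The upper bound in Eqn. (\ref{tail}) follows, since a class of $s_c$ sites has diameter at least $\sqrt{s_c}-1$.

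We can now restore the moving boundary. Fix $n=\lceil K\ln L\rceil$, with $K$ so large that the exponentially small terms above, even when multiplied by $n^4$, are below $L^{-6}$. Write $\vartheta_x=\vartheta_x^n$ and $\ell=\ell_n=O((\ln L)^2)$. Call two sites near if $|x-y|<\ell$, and far otherwise.

Suppose that far sites relax together, $T_x^i=T_y^j$. Eqn. (\ref{window}) gives $|i-j|\le1$. If $i,j\le n$ and both sites are $n$-good, two independent variables with densities coincide, which has probability zero. If $i,j\ge n$, then $d(\theta_x,\theta_y)\le C5^{-n}$, which has probability $O(L^{-6})$ by Eqn. (\ref{pair}). Summing over pairs, with probability $1-O(L^{-2})$ every avalanche has diameter below $\ell$. For large $L$ no such avalanche reaches a neighbor of its boundary. The dynamics with and without the moving boundary then agree forever, and (i) is proved.

To prove (ii) we replace the events by points that are defined locally. A similar strategy gives Poisson statistics for localized eigenvalues \cite{Minami}. Put $\eta=L^{-4}$, and let $B_x$ be the set of near sites $y$, including $x$, with $d(\vartheta_x,\vartheta_y)\le2\eta$. Call $x$ clean if every other near site has $d(\vartheta_x,\vartheta_y)>1/L$. Call $x$ a leader if it is clean, $|B_x|\ge s_c$, and $x$ is first in $B_x$. These notions involve only the forces within distance $2\ell$ of $x$, so their probabilities may be computed on the infinite lattice.

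There, with probability tending to one, three things hold. All near $y$ have $d(\Theta_y,\vartheta_y)\le\eta$, by Eqn. (\ref{local}). No far $y$ is in the class of $x$, by Eqn. (\ref{pair}). And no near $y$ has $0<d(\Theta_x,\Theta_y)\le2/L$. For the last claim, the probability for each fixed $y$ tends to zero because $\Theta$ does not depend on $L$. By Eqn. (\ref{pair}) the near sites beyond distance $D$ contribute at most $C\ell^4/L+Ce^{-c\sqrt D}$, and we let $D\to\infty$ after $L$. When all three hold, $x$ is clean, $B_x$ is its class, and $x$ is a leader exactly when it is a head.

On the torus, call $x$ regular if it is clean and all far $y$ have $d(\vartheta_x,\vartheta_y)>2\delta$. The second condition fails with probability at most $CL^2n^4\delta\to0$. So the mean number of irregular sites is $o(L^2)$. Also $d(\theta_y,\vartheta_y)\le\eta$ for all $y$, with probability $1-O(L^{-4})$. Then the recorded event containing a regular site $x$ is exactly $B_x$.

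An event made of regular sites therefore contains one leader if its size is at least $s_c$, and none otherwise. No event contains two regular leaders. It follows that the retained events can be matched with the points $\vartheta_x$ of the leaders, with displacements at most $5\eta$. The exceptions have mean number $o(L^2)$.

Let $I_\phi=(\phi,\phi+z/L^2]$. Let $V(z)$ be the measure of those $\phi\in J$ for which $I_\phi$ contains no retained event, and define $V'(z)$ in the same way for the leaders. An exception changes this measure by at most $z/L^2$, and a displacement by at most $10\eta$. So $V-V'\to0$ in probability.

Let $\lambda(\phi)$ be the mean number of leaders with $\vartheta_x\in I_\phi$. The comparison of leaders with heads gives
\[
\int\Big|\lambda(\phi)-L^2\int_{I_\phi}\rho\,\Big|\,d\phi\le z\,o(1)+2L^2\eta .
\]
Hence $\lambda\to z\rho$ in $L^1$.

We use the Chen-Stein bound \cite{AGG} in the following form. Suppose that each indicator $X_x$ is independent of the family of those beyond distance $4\ell$. Then the probability that all vanish differs from $\exp(-\sum_x\langle X_x\rangle)$ by at most
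\begin{equation}
\sum_{|x-y|\le4\ell}\langle X_x\rangle\langle X_y\rangle+\sum_{0<|x-y|\le4\ell}\langle X_xX_y\rangle .
\label{cs}
\end{equation}
Let $X_x$ indicate that $x$ is a leader with $\vartheta_x\in I_\phi$. Then $\langle X_x\rangle\le Cn^4z/L^2$. Two near leaders cannot both lie in $I_\phi$, since each would precede the other. For far sites independence gives $\langle X_xX_y\rangle\le(Cn^4z/L^2)^2$. So the expression (\ref{cs}) is $O(\ell^2n^8/L^2)$, and $\langle V'\rangle\to\int_Je^{-z\rho}$.

For the second moment use $I_\phi\cup I_{\phi'}$ in place of $I_\phi$. The two intervals overlap only for a set of $(\phi,\phi')$ of measure $O(L^{-2})$. The new terms in (\ref{cs}) come from near pairs with one point in each interval. Integrated over $\phi$ and $\phi'$, each such pair contributes at most $2z^2/L^4$, so their sum tends to zero. The variance of $V'$ thus vanishes, and $V(z)\to\int_Je^{-z\rho}$ in probability.

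A gap $\tau$ inside $J$ contributes $\max(\tau-z/L^2,0)$ to $V(z)$. Therefore
\[
V(z)-V(z')=\frac1{L^2}\int_z^{z'}N(\zeta,J)\,d\zeta+O(L^{-2}).
\]
Since $N$ is monotone, Eqn. (\ref{main}) follows for $z>0$. For $z=0$ the matching gives $\langle N(0,J)\rangle/L^2\to\int_J\rho$. Combined with $N(0,J)\ge N(z,J)$ and $z\downarrow0$, this gives convergence in probability and completes (ii).

For the remaining claims, call a site free if its window is disjoint from those of its neighbors. A free site is never triggered, so its loads equal 1. It alternates with each neighbor in a fixed order. Its exact relaxation times do not affect the relaxations of any other site.

With probability $1-O(\alpha)$, both $x$ and its neighbors are free. Then $\Theta_x=U_x-\alpha k$, where $k$ neighbors have a smaller $U$. A small change of $U_x$ moves this phase and no other, so $x$ is almost surely alone in its class. Since $\kappa(1)\le1$, the function $\rho_1$ is within $O(\alpha)$ in $L^1$ of the density of $U_x-\alpha k$. On $(0,P)$ this density is
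\[
\sum_{k=0}^4\binom4k(\phi+\alpha k)^k(1-\phi-\alpha k)^{4-k}=1+O(\alpha),
\]
and its mass elsewhere is $O(\alpha)$. This proves (iv).

To complete (iii) we build a large class. Take a comb with spine $(0,0),\dots,(2s_c,0)$ and teeth $(2j,1)$, $1\le j\le s_c$, rooted at $(0,0)$. Fill the rest of a large square around it with a checkerboard, with $U$ close to $1/4$ on even sites and close to $3/4$ on odd ones. Because $8\alpha<P/2$, checkerboard sites with only checkerboard neighbors are free. A ring of them shields the interior from the forces outside the square.

Choose $t_*$ close to $0.4$ and small numbers $e_x>0$ on the comb, with $e=0$ at the root. Below the first generation, take the value at each child to be less than half that at its parent. Let $k_x$ count the neighbors of $x$ with $U\approx1/4$. Set $U_x=t_*+\alpha k_x$ at the root, and
\[
U_x=t_*+\alpha(k_x+1+e_p)-e_x
\]
at a site with parent $p$. These conditions define an open set of initial forces.

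The even background relaxes near time $1/4$. The comb relaxes in one avalanche at $t_*$, with loads $1+e_x$, and the odd background follows near $3/4-4\alpha$. Let $E_x$ be the sum of $e$ over the children of $x$. There are at most two children, so $E_p>E_x$. In the second round $x$ therefore relaxes after its parent, with load 1, at time $t_*+P-\alpha E_x$. From then on all loads in the interior equal 1, and the motion has period $P$. The teeth have $E_x=0$ and share the phase $t_*$. Classes of at least $s_c$ sites thus occur with positive probability. This gives $\kappa(s_c)>0$ and, with $s_c=2$, also $\kappa(1)<1$. The last inequality accounts for the deficit of avalanches per period noticed by MB.

Finally we turn to a conservative model. In the Abelian rule of Bak and Tang \cite{BT}, a site with $f_x\ge1$ loses one unit and each neighbor gains $1/4$. Take an $L\times L$ box with a fixed open boundary and the same global drive, as in Gabrielov's work \cite{Gab}. We show that in the stationary state, for every $s_c\ge1$ and $v\ge0$,
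\begin{equation}
\frac R{L^2}\to4q(s_c),\qquad{\rm Prob}(R\tau>v)\to e^{-v}
\label{abel}
\end{equation}
as $L\to\infty$. Here $q(s_c)$ is the probability that one grain causes at least $s_c$ topplings in the infinite Abelian sandpile. It tends to zero \cite{BR} but is at least $s_c^{-3/8-o(1)}$ \cite{BHJ}, so this model is critical. Eqn. (\ref{abel}) gives Corral scaling with ${\cal G}(v)=e^{-v}$ for all thresholds. It also gives BCDS scaling with $d_f=2$ whenever $q$ obeys the GR law.

Write $4f_x=h_x+\xi_x$, with $h_x$ an integer and $0\le\xi_x<1$. Relaxations do not change $\xi$, and the drive adds a grain to $h_x$ whenever $\xi_x$ completes a turn. In the stationary state $h$ is uniform on the recurrent sandpiles, and the $\xi_x$ are independent and uniform \cite{Gab}. Each addition permutes the recurrent sandpiles \cite{Dhar}, so $h(t)$ remains uniform and independent of $\xi$.

Let $Z$ count the sites at which a grain would cause at least $s_c$ relaxations. This property of a site depends only on the heights within distance $s_c$. The uniform measures converge to one limit along every sequence of boxes exhausting the plane \cite{AJ,JW}. In two dimensions that limit is a translation covariant function of the uniform spanning tree \cite{AJ}, and so it is ergodic \cite{BLPS}. Divide the box into blocks of fixed side, let $L\to\infty$, and then let the side grow. The ergodic theorem gives $\langle|Z/L^2-q|\rangle\to0$. As $R=4\langle Z\rangle$, the first limit in Eqn. (\ref{abel}) follows.

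The first grains arrive at independent uniform times in $(0,1/4)$. Given $h(0)$ and the arrivals up to time $t$, each site not yet served receives its grain at rate $(1/4-t)^{-1}$. For $t\le z/L^2$ the mean number of served sites is at most $4z$. The conditional rate of retained events, divided by $L^2$, therefore tends to $4q$ in mean, uniformly in such $t$. Let $Y(z)$ be the probability of no retained event in $(0,z/L^2]$. Then $dY/dz=-4qY+o(1)$, so $Y\to e^{-4qz}$. By stationarity
\[
Y(z)-Y(z')=\frac R{L^2}\int_z^{z'}{\rm Prob}(L^2\tau>\zeta)\,d\zeta .
\]
Monotonicity of the integrand gives the second limit.

To summarize, we have derived the RTD of the moving boundary model for $0<\alpha<1/20$, starting from the random initial forces used in its simulation. The limit law is Eqn. (\ref{G}). It has no power law singularity at short times and is exactly exponential over short parts of the cycle. The same exponential holds in the critical Abelian model with a fixed boundary. Our proofs do not cover the rule (\ref{rule}) for $\alpha\ge1/20$, where the percolation bound used here no longer applies. In particular, the exponents that MB measured at $\alpha=1/4$ are neither derived nor contradicted here.

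\begin{thebibliography}{99}
\bibitem{GR} B. Gutenberg and C. F. Richter, Bull. Seismol. Soc. Am. {\bf 34}, 185 (1944).
\bibitem{BCDS} P. Bak, K. Christensen, L. Danon and T. Scanlon, Phys. Rev. Lett. {\bf 88}, 178501 (2002).
\bibitem{Corral} A. Corral, Phys. Rev. Lett. {\bf 92}, 108501 (2004).
\bibitem{BT} P. Bak and C. Tang, J. Geophys. Res. {\bf 94}, 15635 (1989).
\bibitem{OFC} Z. Olami, H. J. S. Feder and K. Christensen, Phys. Rev. Lett. {\bf 68}, 1244 (1992).
\bibitem{Wait} {\it Scaling of earthquake waiting times and the Olami-Feder-Christensen model}, arXiv:physics/0505015.
\bibitem{Duplat} K. Duplat, A. Douin, F. Detcheverry and O. Ramos, arXiv:2602.00374; K. Duplat {\it et al.}, arXiv:2609.14166.
\bibitem{MB} S. S. Manna and K. Bhattacharya, arXiv:cond-mat/0606206.
\bibitem{SGJ} J. E. S. Socolar, G. Grinstein and C. Jayaprakash, Phys. Rev. E {\bf 47}, 2366 (1993).
\bibitem{Grass} P. Grassberger, Phys. Rev. E {\bf 49}, 2436 (1994).
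\bibitem{MT} A. A. Middleton and C. Tang, Phys. Rev. Lett. {\bf 74}, 742 (1995).
\bibitem{HH} A. V. M. Herz and J. J. Hopfield, Phys. Rev. Lett. {\bf 75}, 1222 (1995).
\bibitem{Boff} G. Boffetta {\it et al.}, Phys. Rev. Lett. {\bf 83}, 4662 (1999).
\bibitem{Wheat} M. S. Wheatland, Astrophys. J. {\bf 536}, L109 (2000).
\bibitem{Molchan} G. Molchan, Pure Appl. Geophys. {\bf 162}, 1135 (2005).
\bibitem{Perc} M. V. Menshikov, Soviet Math. Dokl. {\bf 33}, 856 (1986); M. Aizenman and D. J. Barsky, Commun. Math. Phys. {\bf 108}, 489 (1987); G. Grimmett, {\it Percolation}, 2nd ed. (Springer, 1999).
\bibitem{FP} N. Fournier and J. Printems, Bernoulli {\bf 16}, 343 (2010); A. Debussche and M. Romito, Probab. Theory Relat. Fields {\bf 158}, 575 (2014).
\bibitem{Minami} N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. {\bf 17}, 9 (1989), Theorem 1.
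\bibitem{Gab} A. Gabrielov, Physica A {\bf 195}, 253 (1993).
\bibitem{BR} A. Bou-Rabee, arXiv:2610.13940.
\bibitem{BHJ} S. Bhupatiraju, J. Hanson and A. A. J\'arai, Electron. J. Probab. {\bf 22}, no. 85 (2017).
\bibitem{Dhar} D. Dhar, Phys. Rev. Lett. {\bf 64}, 1613 (1990).
\bibitem{AJ} S. R. Athreya and A. A. J\'arai, Commun. Math. Phys. {\bf 249}, 197 (2004).
\bibitem{JW} A. A. J\'arai and N. Werning, J. Theor. Probab. {\bf 27}, 153 (2014).
\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Ann. Probab. {\bf 29}, 1 (2001).
\end{thebibliography}

\end{document}
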